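\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{myclaim}{Claim}
\newcommand{\bigO}{{\mathcal O}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{Nearly optimal distance labels and fast median computation in Helly graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a Helly graph, balls that meet two by two always share a vertex. Along with median graphs, these graphs form one of the main classes of Metric Graph Theory. Median graphs have exact distance labels of polylogarithmic length. For sparse Helly graphs, no bound was known beyond the almost linear one that holds for all sparse graphs. We determine the optimal label length up to logarithmic factors. Every $n$-vertex $m$-edge Helly graph has exact distance labels of $\bigO(\sqrt{m}\log^{3/2}n)$ bits, which can be decoded in $\bigO(\log n)$ time, and shortest-path routing labels of the same length. Conversely, for every $\Delta\ge 15$, Helly graphs of maximum degree $\Delta$ need distance labels of $\Omega(\sqrt{n\Delta})$ bits. Furthermore, we show that a median of a Helly graph can be computed in $\bigO(m\log^2 n)$ expected time, improving on the previous bound of $\tilde{\bigO}(m\sqrt{n})$. Our main tool is a characterization of Helly graphs by special breadth-first-search trees, which extends the distant gates of Dragan, Ducoffe and Guarnera.
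\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a connected unweighted graph with $n$ vertices and $m$ edges, and let $d(u,v)$ be the length of a shortest path between $u$ and $v$. A \emph{distance labeling scheme} for a class of graphs stores a binary string at every vertex, so that $d(u,v)$ can be recovered from the strings of $u$ and $v$ alone~\cite{Pel00}. In a \emph{routing labeling scheme}, the two strings must instead identify the first edge of a shortest path from $u$ to $v$. Such schemes are basic tools for networks in which no vertex knows the whole topology, and the main problem is to find the optimal label length for a given class. For distances in general graphs, this length is $\Theta(n)$~\cite{AGHP16,GPPR04}. For sparse graphs, the problem has been open since Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR04} proved a lower bound of $\Omega(\sqrt n)$ bits for maximum degree three. The best upper bound that we know for $m=\bigO(n)$ is $\bigO(n\log\log n/\log n)$ bits~\cite{ADKP16,GKU16}. Hub labeling, the standard technique, cannot do much better: some graphs of maximum degree three need $n/2^{\bigO(\sqrt{\log n})}$ hubs per vertex on average~\cite{KUZ19}. See~\cite{KKR26} for recent related lower bounds.

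This has led to a search for metric properties that allow shorter labels. Exact labels of polylogarithmic length exist for trees~\cite{Pel00}, interval graphs~\cite{GP08}, non-positively curved plane graphs~\cite{CDV06}, cube-free median graphs~\cite{CLR21} and, by a recent result, all median graphs~\cite{BDH25}. Approximate labels of polylogarithmic length exist for $K_4$-free bridged graphs~\cite{CLR22} and for hyperbolic graphs~\cite{CDEHVX12,GL05}.

In this paper we consider the \emph{Helly graphs}, in which any collection of balls that meet two by two has a common vertex. They play the same role for the $\ell_\infty$-metric as median graphs do for the $\ell_1$-metric~\cite{BC08}. They include trees, interval graphs, dually chordal graphs, king grids of every dimension and the thickenings of median graphs, and they are now widely used in Geometric Group Theory~\cite{CCGHO25}. Adding a universal vertex turns any graph into a Helly graph, so dense Helly graphs need labels of $\Omega(n)$ bits. The problem is therefore to find the label length as a function of the number of edges, or of the degree. As far as we know, it was open whether Helly graphs of bounded degree have labels of $\bigO(n^{1-\varepsilon})$ bits for some $\varepsilon>0$, and also whether they have labels of polylogarithmic length.

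More is known about location problems in this class. Ducoffe and Dragan~\cite{DD21} computed the radius and the diameter in randomized $\tilde{\bigO}(m\sqrt n)$ time. Dragan, Ducoffe and Guarnera~\cite{DDG21} then computed all eccentricities in deterministic $\bigO(m\sqrt n)$ time. A \emph{median} is a vertex that minimizes the sum of the distances to all vertices, possibly with weights. It can be found in linear time in trees~\cite{Gol71} and in median graphs~\cite{BCCV22}, while in general sparse graphs this conditionally requires almost quadratic time~\cite{AVW16}. For Helly graphs, the fastest algorithm known to us is the randomized $\tilde{\bigO}(m\sqrt n)$-time algorithm of Ducoffe~\cite{Du23}.

\paragraph*{\bf Our Contribution.}
Our first main result settles the distance labeling problem for Helly graphs, up to a factor $\bigO(\log^{3/2}n)$. We construct exact labels of $\bigO(\sqrt m\log^{3/2}n)$ bits (Theorem~\ref{th:labels}), and we prove that $\Omega(\sqrt{n\Delta})$ bits are necessary for maximum degree $\Delta\ge15$ (Theorem~\ref{th:lower}). So the optimal length is $\tilde\Theta(\sqrt{n\Delta})$. For bounded degree it is $\tilde\Theta(\sqrt n)$, in contrast with median graphs. We also obtain hub labelings with $\tilde{\bigO}(\sqrt m)$ hubs per vertex, which general sparse graphs do not have, and shortest-path routing labels of $\tilde{\bigO}(\sqrt m)$ bits. For bounded degree, logarithmic addresses and routing tables of $\tilde{\bigO}(\sqrt n)$ bits suffice, whereas tables of linear size are needed in general~\cite{GP96}. These size bounds also hold for the absolute retracts of bipartite graphs. The problem for all sparse graphs remains open.

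Our second main result is an algorithm that computes a median of a Helly graph in $\bigO(m\log^2n)$ expected time (Theorem~\ref{th:median}).

Our starting point is the \emph{distant gates} of~\cite[proof of Theorem~3]{DDG21}. There, a vertex far from a central vertex $c$ is replaced by one vertex of a breadth-first-search (BFS) layer, without changing which vertices near $c$ it reaches within a given distance. We show that such gates can be chosen consistently for all vertices, all layers and all balls containing $c$, and that $c$ can be arbitrary. The gates then form a spanning tree. A walk up this tree follows a shortest path to \emph{every} target $v$, for as long as it is farther from $v$ than $c$ is. Related constructions are the dismantling of Helly graphs towards a vertex~\cite{BP89}, the normal clique-paths of~\cite{CCGHO25}, and the spanning trees used for navigation in~\cite{DM11}. We combine our trees with the landmark technique of~\cite{ACIM99,Cow01,TZ01}. In general graphs this technique gives routes of stretch three; with our trees it becomes exact.

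\paragraph*{\bf Notations.}
All graphs are finite, simple and connected, and $n\ge2$. We write $N^r[v]=\{u: d(u,v)\le r\}$ for the ball of radius $r$ around $v$, and we put $N[v]=N^1[v]$ and $N(v)=N[v]\setminus\{v\}$. For integers $r,s\ge0$, the balls $N^r[u]$ and $N^s[v]$ intersect if and only if $d(u,v)\le r+s$. The maximum degree is $\Delta$. For $S\subseteq V$, let $d(v,S)=\min_{s\in S}d(v,s)$, and let $\vol(S)$ be the sum of the degrees of the vertices of $S$. In a rooted tree, $p(x)$ is the parent of $x$, the root is its own parent, and every vertex is an ancestor and a descendant of itself. The edges at a vertex are identified by port numbers between $1$ and its degree. The decoder of a labeling scheme may depend on the class, but not on the graph. We use a word RAM with words of $\bigO(\log n)$ bits, and $\tilde{\bigO}$ and $\tilde\Theta$ hide polylogarithmic factors.

\section{A characterization of Helly graphs by gate trees}\label{sec:trees}
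In this section we introduce the trees used in the rest of the paper, and we show that their existence characterizes Helly graphs.

A spanning tree of $G$ rooted at $c$ is a \emph{gate tree} if
\begin{equation}\label{eq:gate}
d(p(x),v)\le\max\{d(x,v)-1,\ d(c,v)\}\qquad\text{for all } x,v\in V.
\end{equation}
In other words, $p(x)$ lies in every ball that contains $c$ and meets $N[x]$. Taking $v=c$ shows that a gate tree is a shortest-path tree. By induction on $t$, inequality~\eqref{eq:gate} gives
\begin{equation}\label{eq:iter}
d(p^t(x),v)\le\max\{d(x,v)-t,\ d(c,v)\}\qquad\text{for all } t\ge0.
\end{equation}
Thus the ancestors of $x$ are its distant gates in the successive layers.

\begin{theorem}\label{th:char}
For a graph $G$, the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is Helly;
\item[(b)] every vertex of $G$ is the root of a gate tree.
\end{itemize}
Moreover, in a Helly graph, a gate tree with a given root can be computed in $\bigO(m\Delta)$ time.
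\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): We define $p$ by nondecreasing distance from $c$. For $x\in N[c]$ we set $p(x)=c$, and~\eqref{eq:gate} holds. Now let $d(x,c)\ge2$, and assume that~\eqref{eq:gate} holds at all vertices closer to $c$. Then~\eqref{eq:iter} holds at these vertices too. Choose a neighbor $y$ of $x$ that is closer to $c$, and put
$$c'=p(p(y)),\qquad Y=N[c']\cap N^2[x].$$
We have $d(x,c')\le3$. We also have $d(c',c)\le\max\{d(x,c)-3,0\}$, and so $d(x,c')\ge2$. Let $p(x)$ be a vertex $z\in N[x]$ that maximizes $|N[z]\cap N[c']|$.

\begin{myclaim}\label{cl:dom}
$Y\subseteq N[p(x)]$.
\end{myclaim}

\noindent
The balls $N[w]$, for $w\in Y$, all contain $c'$, and each of them meets $N[x]$. By the Helly property, some $z\in N[x]$ satisfies $Y\subseteq N[z]$. On the other hand, $N[z']\cap N[c']\subseteq Y$ for every $z'\in N[x]$. Hence $N[p(x)]\cap N[c']=Y$.

\begin{myclaim}
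Inequality~\eqref{eq:gate} holds at $x$.
\end{myclaim}

\noindent
Fix $v$ and let $s=\max\{d(x,v)-1,d(c,v)\}$. Then $d(x,v)\le s+1$. Since $d(y,v)\le d(x,v)+1$, inequality~\eqref{eq:iter} at $y$ gives
$$d(c',v)\le\max\{d(y,v)-2,\ d(c,v)\}\le s.$$
It follows that $2\le d(x,c')\le 2s+1$, so $s\ge1$. The three balls $N^{s-1}[v]$, $N[c']$ and $N^2[x]$ therefore meet two by two. Let $w$ be a common vertex. Then $w\in Y$, and Claim~\ref{cl:dom} gives $d(p(x),v)\le1+d(w,v)\le s$.

\smallskip
With $v=c$, we see that $p(x)$ is a neighbor of $x$ closer to $c$. Hence $p$ defines a spanning tree. To compute $p(x)$, we mark $N[c']$ and scan $N[z]$ for every $z\in N[x]$. This takes $\bigO(\Delta\deg(x))$ time, and $\bigO(m\Delta)$ time in total.

\smallskip
(b)$\Rightarrow$(a): Let $N^{r_1}[v_1],\dots,N^{r_k}[v_k]$ meet two by two, with $k\ge2$. By induction on $k$, the first $k-1$ balls have a common vertex $c$. In a gate tree rooted at $c$, let $g=p^{r_k}(v_k)$. Then $d(g,v_k)\le r_k$. For $i<k$, inequality~\eqref{eq:iter} gives $d(g,v_i)\le\max\{d(v_k,v_i)-r_k,\ d(c,v_i)\}\le r_i$. So $g$ lies in all $k$ balls.
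\qed\end{proof}

For the labels, a weaker property suffices. A spanning tree rooted at $c$ is a \emph{weak gate tree} if
\begin{equation}\label{eq:weak}
d(x,v)>d(c,v)\quad\Longrightarrow\quad d(p(x),v)=d(x,v)-1\qquad\text{for all }x,v\in V.
\end{equation}
Every gate tree is a weak gate tree, and every weak gate tree is a shortest-path tree.

Weak gate trees also exist in the bipartite counterpart of Helly graphs. A \emph{half-ball} of a bipartite graph is the intersection of a ball with one color class. The \emph{absolute retracts of bipartite graphs} are exactly the bipartite graphs in which half-balls that meet two by two always have a common vertex~\cite{BDS87}.

\begin{lemma}\label{lem:bip}
In an absolute retract of bipartite graphs, every vertex $c$ is the root of a weak gate tree.
\end{lemma}

\begin{proof}
Let $x\ne c$, and let $U$ be the color class that does not contain $x$. For each $v$ with $d(x,v)>d(c,v)$, consider the half-ball $N^{d(x,v)-1}[v]\cap U$. It meets the half-ball $N[x]\cap U=N(x)$. If $c\in U$, it contains $c$. If $c\notin U$, then $d(c,v)\le d(x,v)-2$ by parity, so it contains $N(c)$. Hence all these half-balls and $N(x)$ have a common vertex, which we take as $p(x)$. The case $v=c$ shows that $p(x)$ is closer to $c$ than $x$ is.
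\qed\end{proof}

\section{Distance labels in Helly graphs}\label{sec:labels}
Here we prove the upper bounds. We first show that a weak gate tree rooted at $c$ reduces all distances to a vertex $v$ to distances inside the ball $N^{d(c,v)}[v]$.

\begin{lemma}\label{lem:formula}
Let $T$ be a weak gate tree rooted at $c$, let $u,v\in V$, and let $B=N^{d(c,v)}[v]$. Let $g$ be the first vertex of $B$ on the path of $T$ from $u$ to $c$. Then the path of $T$ from $u$ to $g$ is the beginning of a shortest path from $u$ to $v$, and
$$d(u,v)=d(u,c)+\big(d(g,v)-d(g,c)\big).$$
\end{lemma}

\begin{proof}
The vertex $g$ exists because $c\in B$. Every vertex $x$ that precedes $g$ on the path satisfies $d(x,v)>d(c,v)$. By~\eqref{eq:weak}, each step from $u$ to $g$ decreases the distance to $v$ by one. Since $T$ is a shortest-path tree, there are $d(u,c)-d(g,c)$ such steps.
\qed\end{proof}

Next we choose a few roots, called \emph{landmarks}, so that $B$ can be made small for every $v$. This is the hitting set argument of~\cite{ACIM99}. We apply it to edges, because the last layer of $B$ must be small too.

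\begin{lemma}\label{lem:landmarks}
Let $1\le q<2m$ be an integer. In $\bigO(m+nq)$ time, one can compute a set $A$ of at most $\lceil(2m/q)\ln n\rceil$ vertices with the following property. For every $v\in V\setminus A$ and $r=d(v,A)$, we have $\vol(N^{r-1}[v])\le q$ and $|N^r[v]|\le q+1$.
\end{lemma}

\begin{proof}
A \emph{half-edge} is a vertex together with an incident edge. There are $2m$ half-edges, and a BFS from $v$ scans them by nondecreasing distance of their vertex from $v$. Let $F_v$ be the set of the first $q+1$ half-edges that it scans.

Repeatedly choose a half-edge that lies in the largest number of sets $F_v$ not yet hit. By averaging, each choice hits more than a fraction $q/(2m)$ of the remaining sets. So all $n$ sets are hit after at most $\lceil(2m/q)\ln n\rceil$ choices. With a bucket queue, this takes $\bigO(m+nq)$ time. Let $A$ be the set of the vertices of the chosen half-edges.

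The set $F_v$ contains a half-edge at some $a\in A$, and $d(v,a)\ge r$. All half-edges at vertices of $N^{r-1}[v]$ are scanned before it, so there are at most $q$ of them. Finally, every vertex of $N^r[v]$ other than $v$ has a neighbor in $N^{r-1}[v]$. Hence $|N^r[v]|\le q+1$.
\qed\end{proof}

Given a nonempty set $A$ of landmarks, we use the following notation. For $a\in A$, $T_a$ is a weak gate tree rooted at $a$. For $v\in V$, $c_v$ is a landmark closest to $v$, and $B_v=N^{d(v,A)}[v]$. We can now prove the main result of this section.

\begin{theorem}\label{th:labels}
Helly graphs with $n$ vertices and $m$ edges have a distance labeling scheme with labels of $\bigO(\sqrt m\log^{3/2}n)$ bits and decoding time $\bigO(\log n)$. The labels can be computed deterministically in $\tilde{\bigO}(\Delta m^{3/2})$ time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:landmarks} with $q=\lceil\sqrt{m\ln n}\rceil$. Note that $q\le m$, since $\ln n\le n-1\le m$. Then $|A|=\bigO(q)$, and $|B_v|\le q+1$ for every $v$. For each $a\in A$, number the vertices in a preorder of $T_a$, and let $\pi_a(u)$ be the number of $u$. As in~\cite{SK85}, we use the fact that the descendants of any vertex receive an interval of numbers.

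\begin{myclaim}\label{cl:segments}
For every $v$, the set $\{1,\dots,n\}$ can be cut into at most $2|B_v|$ intervals, such that $d(u,v)-d(u,c_v)$ depends only on the interval that contains $\pi_{c_v}(u)$.
\end{myclaim}

\noindent
For each $g\in B_v$, cut at both ends of the interval of the descendants of $g$ in $T_{c_v}$. The interval of the root is all of $\{1,\dots,n\}$, so at most $2|B_v|$ pieces arise. Two vertices whose numbers lie in the same piece have the same ancestors in $B_v$. In particular they have the same deepest ancestor $g$ in $B_v$. By Lemma~\ref{lem:formula}, the difference equals $d(g,v)-d(g,c_v)$ for both.

\smallskip
The label of a vertex $v$ has a header that gives the field width and the table sizes, followed by three parts:
\begin{itemize}
\item an array with the pair $(\pi_a(v),d(v,a))$ for every $a\in A$;
\item the position of $c_v$ in this array;
\item the sorted list of the intervals of Claim~\ref{cl:segments}, each with its value of the difference.
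\end{itemize}
These are $\bigO(q)$ numbers of $\bigO(\log n)$ bits.

To decode $d(u,v)$, read the position of $c_v$ from the label of $v$. Then read $\pi_{c_v}(u)$ and $d(u,c_v)$ from the label of $u$. Locate $\pi_{c_v}(u)$ in the list of $v$ by binary search, and add the value stored there to $d(u,c_v)$.

By Theorem~\ref{th:char}, the trees take $\bigO(qm\Delta)$ time. Each ball $B_v$ is found by scanning at most $q$ half-edges. Its list of intervals is obtained by sorting, in $\bigO(q\log n)$ time.
\qed\end{proof}

In a \emph{hub labeling}, every vertex receives a set of vertices, its hubs, such that any two vertices have a common hub on a shortest path between them.

\begin{corollary}\label{cor:hubs}
Every Helly graph has a hub labeling with $\bigO(\sqrt m\log^{3/2}n)$ hubs per vertex.
\end{corollary}

\begin{proof}
Take $A$ as in Theorem~\ref{th:labels}. Decompose each tree $T_a$ recursively at centroids, and let $H_a(x)$ be the set of the centroids of the parts that contain $x$. Then $|H_a(x)|\le\log_2n+1$, and any two vertices have a common such centroid on their path in $T_a$. Give $v$ the hubs
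$$\bigcup_{a\in A}H_a(v)\ \cup\bigcup_{g\in B_v}H_{c_v}(g).$$
For two vertices $u,v$, let $g$ be the vertex given by Lemma~\ref{lem:formula} in $T_{c_v}$. Some vertex of $H_{c_v}(u)\cap H_{c_v}(g)$ lies on the tree path from $u$ to $g$. It is a hub of both $u$ and $v$, and it lies on a shortest path between them.
\qed\end{proof}

We turn to routing. We will need the following result of Thorup and Zwick, which holds in every graph.

\begin{lemma}\cite{TZ01}\label{lem:tz}
For every integer $1\le s\le n$, there is a nonempty set $A$ of $\bigO(s\log n)$ vertices such that $|\{v: d(w,v)<d(v,A)\}|\le 4n/s$ for every $w\in V$.
\end{lemma}

\begin{theorem}\label{th:routing}
Let $G$ be a Helly graph with arbitrary port numbers. The port at $u$ of the first edge of a shortest path to $v\neq u$ can be computed in $\bigO(\log n)$ time from either of the following:
\begin{itemize}
\item[(a)] labels of $u$ and $v$ with $\bigO(\sqrt m\log^{3/2}n)$ bits each;
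\item[(b)] a table of $\bigO(\sqrt{n\Delta}\log^{3/2}n)$ bits at $u$, and an address of $v$ with $\bigO(\log n)$ bits.
\end{itemize}
\end{theorem}

\begin{proof}
In both schemes, $u$ stores the port to its parent in each tree $T_a$. If $u\notin B_v$, we use the port for $T_{c_v}$, which is correct by~\eqref{eq:weak}. It remains to recognize the pairs with $u\in B_v$, and to store a correct port for each of them.

For (a), take $A$ as in Theorem~\ref{th:labels}. The label of $v$ also contains the names of $v$ and $c_v$, and the sorted list of all $u\in B_v\setminus\{v\}$, each with its port towards $v$.

For (b), take $A$ from Lemma~\ref{lem:tz} with $s=\lceil\sqrt{n\Delta/\log_2n}\rceil$. The address of $v$ is the pair $(v,c_v)$. The table of $u$ also contains the sorted list of all $v\ne u$ with $u\in B_v$, each with a port. For such a vertex $v$, some neighbor $w$ of $u$ satisfies $d(w,v)<d(v,A)$. So the list has at most $4\Delta n/s=\bigO(\sqrt{n\Delta\log n})$ entries.
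\qed\end{proof}

Only property~\eqref{eq:weak} was used for the sizes and the decoding times. By Lemma~\ref{lem:bip}, these bounds in Theorem~\ref{th:labels}, Corollary~\ref{cor:hubs} and Theorem~\ref{th:routing} also hold for the absolute retracts of bipartite graphs.

\section{Lower bounds in Helly graphs with small degree}\label{sec:lower}
The bounds of Theorem~\ref{th:labels} and Theorem~\ref{th:routing}(a) are easily seen to be nearly optimal in terms of $m$. Take any bipartite graph $H$ with two sides of size $k$, and add a universal vertex $w$. The result is Helly, since all balls of positive radius contain $w$. It has at most $k^2+2k$ edges. Two vertices $x,z$ on opposite sides are at distance one exactly when $xz\in E(H)$. Otherwise, the only shortest path from $x$ to $z$ starts with the edge $xw$. So $H$ is determined by $2k$ distance labels, and also by $2k$ routing labels together with the $k$ port numbers of the edges $xw$. As there are $2^{k^2}$ choices for $H$, some label has $\Omega(k)$ bits in both cases.

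These examples are dense, so they leave room for much shorter labels when the degree is small. The main result of this section excludes this for distance labels.

\begin{theorem}\label{th:lower}
Let $n\ge28$ and $15\le\Delta\le n$. Every distance labeling scheme for the Helly graphs with at most $n$ vertices and maximum degree at most $\Delta$ uses a label of $\Omega(\sqrt{n\Delta})$ bits.
\end{theorem}

We derive it from the following lemma, which is proved in Subsection~\ref{sec:family}.

\begin{lemma}\label{lem:family}
Let $b\ge2$ and $h\ge1$ be integers, and let $k=b2^{h-1}$. For every $H\subseteq\{1,\dots,k\}^2$, there is a Helly graph $G_H$ with at most $14k^2/b$ vertices and maximum degree at most $4b+7$, with vertices $x_1,\dots,x_k,z_1,\dots,z_k$ such that
$$d(x_i,z_j)\le2h+1\iff(i,j)\in H.$$
\end{lemma}

\begin{proof}[of Theorem~\ref{th:lower}, assuming Lemma~\ref{lem:family}]
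We use the counting argument of~\cite{GPPR04}. Let $b=\min\{\lfloor(\Delta-7)/4\rfloor,\lfloor n/14\rfloor\}$. Then $b\ge2$ and $b=\Omega(\Delta)$. Let $h$ be the largest integer with $14k^2/b\le n$. We have $h\ge1$, because $14b\le n$. By maximality, $k^2>bn/56$.

All the graphs $G_H$ belong to the class, and the labels of the $2k$ vertices $x_i,z_j$ determine $H$. There are fewer than $2^{\ell+1}$ strings of at most $\ell$ bits. Hence, if no label has more than $\ell$ bits, then $2k(\ell+1)\ge k^2$. This gives $\ell\ge k/2-1=\Omega(\sqrt{n\Delta})$.
\qed\end{proof}

\subsection{Proof of Lemma~\ref{lem:family}}\label{sec:family}
A graph is \emph{median} if, for any three vertices, exactly one vertex lies on a shortest path between each two of them. Its \emph{thickening} has the same vertices, and two distinct vertices are adjacent in it when they lie in a common hypercube of the median graph.

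\begin{lemma}\cite{BV91}\label{lem:thick}
The thickening of a median graph is a Helly graph.
\end{lemma}

\noindent\underline{The construction.}
Let $R$ be the following rooted tree of depth $2h$, where $|s|$ denotes the depth of a node $s$. Nodes of depth less than $h-1$ have two children. Nodes of depth $h-1$ have $b$ children. Nodes of depth $h,\dots,2h-1$ have one child. There are $k$ nodes of depth $h$, which we name $1,\dots,k$. Let $i^*$ be the leaf below $i$, and let $o$ be the root. Define
$$S=\{(s,t)\in V(R)^2: |s|+|t|\le2h\}\ \setminus\ \big(\{1,\dots,k\}^2\setminus H\big).$$
The removed pairs have depth sum $2h$. So $S$ is \emph{closed}: if $(s,t)\in S$, and $s',t'$ are ancestors of $s,t$ respectively, then $(s',t')\in S$. Let $M$ be the subgraph induced by $S$ in the Cartesian product $R\,\square\,R$.

\begin{myclaim}
$M$ is a median graph.
\end{myclaim}
\begin{proof}
The graph $R\,\square\,R$ is median, and its medians are computed coordinatewise. It suffices to show that $M$ is isometric in it and closed under medians. Two pairs of $S$ are joined by a shortest path of $R\,\square\,R$ that first moves to the lowest common ancestors in both coordinates, and then moves away from them. This path stays in $S$, because $S$ is closed.

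Now let $(s_1,t_1),(s_2,t_2),(s_3,t_3)\in S$ have median $(s,t)$. The node $s$ is an ancestor of at least two of the $s_e$, and $t$ is an ancestor of at least two of the $t_e$. Some index $e$ works for both, and so $(s,t)\in S$.
\qed\end{proof}

Let $\widehat M$ be the thickening of $M$. The hypercubes of $M$ are vertices, edges, and products of two edges of $R$. So distinct pairs $(s,t),(s',t')\in S$ are adjacent in $\widehat M$ exactly when
\begin{equation}\label{eq:adj}
d_R(s,s')\le1,\qquad d_R(t,t')\le1,\qquad\text{and}\qquad(s,t'),(s',t)\in S.
\end{equation}
Let $G_H$ be obtained from $\widehat M$ by deleting the vertices $(i,j)\in H$. Put $x_i=(i^*,o)$ and $z_j=(o,j^*)$.

\begin{myclaim}\label{cl:retract}
$G_H$ is a Helly graph and an isometric subgraph of $\widehat M$.
\end{myclaim}
\begin{proof}
A vertex $(i,j)\in H$ has depth sum $2h$. By~\eqref{eq:adj}, its neighbors in $\widehat M$ are $(p(i),j)$, $(i,p(j))$ and $(p(i),p(j))$. These three vertices belong to $G_H$ and are pairwise adjacent. So the map that sends each $(i,j)\in H$ to $(p(i),p(j))$, and fixes all other vertices, does not increase distances from $\widehat M$ to $G_H$. Hence $G_H$ is isometric in $\widehat M$.

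Take balls of $G_H$ that meet two by two. By Lemma~\ref{lem:thick}, the balls of $\widehat M$ with the same centers and radii have a common vertex. Its image lies in all the given balls.
\qed\end{proof}

\noindent\underline{The distances.}
By Claim~\ref{cl:retract}, we may compute them in $\widehat M$. Fix $i$ and $j$. For $0\le a\le2h$, let $s_a$ and $t_a$ be the ancestors of depth $a$ of $i^*$ and $j^*$.

Assume first that $(i,j)\in H$. Then all the pairs $(s_a,t_{2h-a})$ belong to $S$. By~\eqref{eq:adj}, the sequence
$$(s_{2h},t_0),\ (s_{2h-1},t_0),\ (s_{2h-2},t_1),\ \dots,\ (s_1,t_{2h-2}),\ (s_0,t_{2h-1}),\ (s_0,t_{2h})$$
is a path of length $2h+1$ from $x_i$ to $z_j$.

Assume now that $(i,j)\notin H$. Let $\varphi(s)=|s|-h+1$ if $s$ is a descendant of $i$, and $\varphi(s)=0$ otherwise. Define $\psi(t)$ in the same way with $j$. Along an edge $(s,t)(s',t')$ of $\widehat M$, each of $\varphi$ and $\psi$ changes by at most one. Suppose that both change. Then one of $s,s'$ is a descendant of $i$, and one of $t,t'$ is a descendant of $j$. By~\eqref{eq:adj}, these two descendants form a pair of $S$. As $S$ is closed, we get $(i,j)\in S$, a contradiction. Therefore $\varphi(s)-\psi(t)$ changes by at most one along each edge. It equals $h+1$ at $x_i$ and $-(h+1)$ at $z_j$. Thus $d(x_i,z_j)\ge2h+2$.

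\medskip
\noindent\underline{The size and the degree.}
Every vertex $(s,t)$ of $G_H$ has a coordinate of depth less than $h$. Fewer than $4^h$ vertices have two such coordinates. Fewer than $k2^h$ have $|s|=h$. For $1\le e\le h$, fewer than $k2^{h-e+1}$ have $|s|=h+e$. The same bounds hold with $t$ in place of $s$. Since $2^h=2k/b\le k$, the number of vertices is less than
$$4^h+6k2^h\le7k2^h=14k^2/b.$$

In $R$, a closed neighborhood has at most $b+2$ nodes at depth $h-1$, and at most $4\le b+2$ nodes at any other depth. If at most one of $s,t$ has depth $h-1$, then $(s,t)$ has at most $4(b+2)-1=4b+7$ neighbors. If both have depth $h-1$, then the $b^2$ pairs of their children are not in $G_H$. So $(s,t)$ has at most $(b+2)^2-b^2-1=4b+3$ neighbors. Lemma~\ref{lem:family} follows. \qed

\medskip
The median graphs $M$ above are cube-free, so they have polylogarithmic distance labels~\cite{CLR21}. The lower bound comes only from the diagonals added to their squares. We do not know whether it also holds for routing when the degree is bounded.

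\section{Medians in Helly graphs}\label{sec:median}
Let $w$ assign to each vertex a nonnegative integer weight of $\bigO(\log n)$ bits. Put $f_w(v)=\sum_{x\in V}w(x)d(v,x)$. A \emph{$w$-median} is a vertex that minimizes $f_w$. In a Helly graph, every local minimum of $f_w$ is global~\cite{BC02}, and the algorithm of~\cite{Du23} is a local search based on this fact. We show that a \emph{steepest} descent step points to a median. This allows us to use the binary search in graphs of~\cite{EKS16}, with query vertices found by sampling as in~\cite{DLU21}.

\begin{theorem}\label{th:median}
A $w$-median of a Helly graph can be computed by a Las Vegas algorithm in $\bigO(m\log^2n)$ expected time. If all weights are positive, then all $w$-medians can be computed within the same bound.
\end{theorem}

The local step is due to Ducoffe~\cite{Du23}. For completeness, we derive it from gate trees, without having to construct them.

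\begin{lemma}\cite{Du23}\label{lem:local}
For any vertex $v$ of a Helly graph, the values $f_w(z)$ for all $z\in N[v]$ can be computed in total $\bigO(m)$ time.
\end{lemma}

\begin{proof}
Write $|x|=d(v,x)$. For $j\in\{1,2\}$ and $|x|\ge j$, let
$$P_j(x)=\{z\in N[v]: d(x,z)\le|x|-j+1\}.$$
If $|x|=j$, then $P_j(x)=N[x]\cap N[v]$. Now let $|x|>j$. Then $P_j(y)\subseteq P_j(x)$ for every neighbor $y$ of $x$ with $|y|=|x|-1$. Equality holds when $y$ is the parent of $x$ in a gate tree rooted at $v$. Indeed, for $z\in P_j(x)$, inequality~\eqref{eq:gate} gives $d(y,z)\le\max\{d(x,z)-1,1\}\le|x|-j$. So equality holds for any such neighbor $y$ that maximizes $|P_j(y)|$.

In one pass over the BFS layers, we thus find for each $x$ with $|x|\ge j$ a vertex $g_j(x)$ such that $P_j(x)=N[g_j(x)]\cap N[v]$. Set $P_2(x)=\{x\}$ when $|x|=1$. Then, for all $x\ne v$ and $z\in N[v]$,
$$d(x,z)=|x|+1-[z\in P_1(x)]-[z\in P_2(x)],$$
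where a bracket is $1$ if its condition holds and $0$ otherwise. For each $j$ and each vertex $g$, add up the weights of the vertices $x$ with $g_j(x)=g$. Each value $f_w(z)$ is then obtained by scanning $N[z]$.
\qed\end{proof}

The next lemma is an analogue, for Helly graphs, of the exchange inequality for $L^\natural$-convex functions on the integer lattice. Our use of it follows the analysis of steepest descent for these functions~\cite{KS09,Mur03}.

\begin{lemma}\label{lem:exchange}
Let $a,b$ be vertices of a Helly graph, and let $t\ge0$ be an integer. For $x\in V$, let $\alpha(x)$ be the integer of $[d(b,x)-t,\,d(b,x)+t]$ closest to $d(a,x)$. Let $\beta(x)$ be the integer of $[d(a,x)-t,\,d(a,x)+t]$ closest to $d(b,x)$. Then $\alpha(x)+\beta(x)=d(a,x)+d(b,x)$, and there are vertices $a',b'$ with
$$d(a',x)\le\alpha(x)\quad\text{and}\quad d(b',x)\le\beta(x)\qquad\text{for all }x\in V.$$
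In particular, $f_w(a')+f_w(b')\le f_w(a)+f_w(b)$.
\end{lemma}

\begin{proof}
If $|d(a,x)-d(b,x)|\le t$, then $\alpha(x)=d(a,x)$ and $\beta(x)=d(b,x)$. If $d(a,x)>d(b,x)+t$, then $\alpha(x)=d(b,x)+t$ and $\beta(x)=d(a,x)-t$. The remaining case is symmetric. This proves the identity, and shows that $\alpha$ and $\beta$ are nonnegative.

Let $x,y\in V$. If $\alpha(x)\ge d(a,x)$ and $\alpha(y)\ge d(a,y)$, then $\alpha(x)+\alpha(y)\ge d(x,y)$. Otherwise, say $\alpha(x)<d(a,x)$. Then $\alpha(x)=d(b,x)+t$, while $\alpha(y)\ge d(b,y)-t$. So again $\alpha(x)+\alpha(y)\ge d(x,y)$. The balls $N^{\alpha(x)}[x]$ therefore meet two by two, and we let $a'$ be a common vertex. The vertex $b'$ is obtained symmetrically.
\qed\end{proof}

\begin{corollary}\label{cor:steepest}
Let $u$ minimize $f_w$ on $N[v]$, and let $c\ne v$ be a $w$-median. Then some $w$-median $c'$ satisfies $d(u,c')<d(v,c)$. In particular, if $v$ minimizes $f_w$ on $N[v]$, then $v$ is a $w$-median.
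\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:exchange} with $a=u$, $b=c$ and $t=d(v,c)-1$. We have
$$d(a',v)\le\alpha(v)\le\max\{d(u,v),\ d(c,v)-t\}\le1,$$
and so $f_w(a')\ge f_w(u)$. Hence $f_w(b')\le f_w(c)$, and $c'=b'$ is a $w$-median. Moreover, $d(u,c')\le\beta(u)\le t$.

For the last statement, suppose that $v$ is not a $w$-median. Taking $u=v$ and a $w$-median $c$ closest to $v$ gives a contradiction.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:median}]
We first make the median unique. Choose each $r(x)$ independently and uniformly in $\{1,\dots,n^3\}$, and let $w'=n^5w+r$. Since $0\le f_r<n^5$, every $w'$-median is a $w$-median. For $a\ne b$, the difference $f_{w'}(a)-f_{w'}(b)$ is an affine function of $r(a)$ with slope $-d(a,b)\ne0$. So it vanishes with probability at most $n^{-3}$. Hence, with probability at least $1-1/(2n)$, there is a unique $w'$-median $c$.

Start with $X=V$, and repeat the following round.
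\begin{itemize}
\item Draw $s=\lceil72\ln n\rceil$ vertices of $X$ independently and uniformly, and run a BFS from each. Let $v\in V$ minimize the sum of the distances to the sample.
\item Using Lemma~\ref{lem:local}, find a vertex $u$ that minimizes $f_{w'}$ on $N[v]$. If $f_{w'}(u)=f_{w'}(v)$, output $v$ and stop.
\item Otherwise, replace $X$ by $\{x\in X: d(u,x)<d(v,x)\}$.
\end{itemize}
If $X$ becomes empty, or if $\lceil\log_{3/2}n\rceil+1$ rounds pass without an output, restart with new weights $r$. A round takes $\bigO(m\log n)$ time. By Corollary~\ref{cor:steepest}, any output is correct. If $c$ is unique, the same corollary shows that $c$ is never removed from $X$.

\begin{myclaim}
With probability at least $1-n^{-2}$, a round either stops or leaves at most $2|X|/3$ vertices in $X$.
\end{myclaim}

\noindent
Fix an ordered pair $(v',u')$ of adjacent vertices such that more than two thirds of $X$ is closer to $u'$ than to $v'$. By Hoeffding's inequality, the probability that at most half of the sample is closer to $u'$ is at most $e^{-s/18}\le n^{-4}$. There are fewer than $n^2$ ordered pairs. So, with probability at least $1-n^{-2}$, more than half of the sample is closer to $u'$ for every such pair. For the pair $(v,u)$ of the round, at most half of the sample is closer to $u$. Otherwise $u$ would have a smaller sum of distances to the sample than $v$. This proves the claim.

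\smallskip
Once $X=\{c\}$, the next round chooses $v=c$ and stops. So an attempt fails with probability at most $1/(2n)+(\lceil\log_{3/2}n\rceil)/n^2\le3/4$. The expected number of attempts is constant, and the expected time is $\bigO(m\log^2n)$.

Finally, assume that all weights are positive. We check that the $w$-medians are pairwise adjacent. Suppose that two of them, $a$ and $b$, satisfy $d(a,b)\ge2$, and apply Lemma~\ref{lem:exchange} with $t=1$. Then $d(a',b)\le\alpha(b)\le1$, so $a'\ne a$. It follows that
$$\alpha(a')\ge\min\{d(a,a'),\ d(b,a')+1\}\ge1>d(a',a').$$
Since $w(a')>0$, the inequality $f_w(a')+f_w(b')\le f_w(a)+f_w(b)$ is strict, a contradiction. Hence one more application of Lemma~\ref{lem:local}, at the median already found, gives all $w$-medians.
\qed\end{proof}

\end{document}
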